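# Spectral bisection of nonhomogeneous block models at the information-theoretic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the signs of the Fiedler vector recover the two communities of a stochastic block model down to the information-theoretic threshold, however much the edge probabilities inside the communities are raised. This settles a problem of Bhaskara, Jha, Kapralov, Manoj, Mazzali, and Wrzos-Kaminska. We also find the critical ratio of edge probabilities when crossing probabilities may be lowered, and the critical degree when internal edges may be inserted after the graph is drawn. The proofs rest on bounds for inverses of diagonally dominant matrices that do not depend on the largest entries.

## 1 Introduction

A graph with adjacency matrix $A$ has *Laplacian* $L=\operatorname{diag}(A\mathbf 1)-A$, where $\mathbf 1$ is the all-ones vector. A *Fiedler vector* is an eigenvector for the least eigenvalue $\lambda$ of $L$ on $\mathbf 1^\perp$, and *spectral bisection* splits the vertices according to its signs. We study when this method recovers a planted partition exactly.

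Let $n=2m$, and divide the $n$ vertices into communities $V_+$ and $V_-$ of size $m$. A pair of distinct vertices is *internal* if it lies in one community and *crossing* otherwise. Spectral bisection *succeeds* if every Fiedler vector is positive on one community and negative on the other. It *fails* if every Fiedler vector has the same nonzero sign at both ends of some crossing pair.

Write $G(P)$ for the random graph containing each pair $ij$ independently with probability $P_{ij}$. For $0\le q<p\le1$, the *stochastic block model* has $P_{ij}=p$ on internal pairs and $P_{ij}=q$ on crossing pairs. When $p=a\log n/n$ and $q=b\log n/n$, exact recovery is possible if $(\sqrt a-\sqrt b)^2>2$ and impossible if $(\sqrt a-\sqrt b)^2<2$ [1, 11]. Deng, Ling, and Strohmer [6], building on [2], proved that spectral bisection reaches this threshold.

Extra internal edges make the communities more pronounced, and semidefinite programming is known to tolerate them [7, 8]. For spectral bisection, the best results we know are those of Bhaskara et al. [4]. They allow internal probabilities in $[p,\bar p]$, provided that $\bar p/(p-q)$ is constant and
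$$n(p-q)\ge C\big(\sqrt{n\bar p\log n}+\log n\big).$$
They also allow up to $n\bar p/\log\log n$ forced edges at each vertex. Their first open problem asks whether the upper bound $\bar p$ can be removed altogether.

Our main theorem removes it and attains the optimal constant.

**Theorem 1.1.** *Let $\varepsilon>0$, and suppose that*
$$n(\sqrt p-\sqrt q)^2\ge 2(1+\varepsilon)\log n.\tag{1}$$
*If $P_{ij}\ge p$ on internal pairs and $P_{ij}=q$ on crossing pairs, then spectral bisection succeeds on $G(P)$ with probability at least $1-2n^{-\varepsilon/2}-O(n^{-2})$. The implied constant depends only on $\varepsilon$.*

**Remark 1.2.** By [1, 11], the constant $2$ in (1) cannot be lowered for any algorithm. The theorem is false for the normalized Laplacian, which can misclassify a constant fraction of the vertices in this model [4, Theorem 3]. ∎

Standard perturbation bounds do not reach this conclusion. Under (1), the Euclidean estimate in Lemma 4.2 leaves room for order $n/\log n$ wrong signs. The entrywise argument of [4] divides the eigenvalue equation by the shifted degrees and estimates the rows of $A$, which is where $\bar p$ enters. Nor can one start from [6] and insert edges one at a time, because success is not preserved by insertion.

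**Example 1.3.** Take the path $1,2,\dots,2m$ with $V_+=\{1,\dots,m\}$. Its Fiedler vector has entries $\cos(\pi(i-\frac12)/n)$, so spectral bisection succeeds. Now complete $V_+$ to a clique. One period of a sine wave on $V_-$, used as a test vector, gives $\lambda=O(m^{-2})$. For large $m$, the eigenvalue equations force
$$u_1=\dots=u_{m-1}\ne0,\qquad u_m=(1-\lambda)u_1,\qquad u_{m+1}=\big(1-(m+1)\lambda+\lambda^2\big)u_1.$$
Thus $u_1u_{m+1}>0$, and spectral bisection fails. ∎

Bhaskara et al. also ask what happens when crossing edges may be deleted. Call $P$ *admissible* if $P_{ij}\ge p$ on internal pairs and $P_{ij}\le q$ on crossing pairs. For this class there is a transition at $p/q=2$. Below, *with high probability* means with probability tending to $1$ as $n\to\infty$.

**Theorem 1.4.** *For each $\varepsilon>0$ there is a constant $C_0$ such that the following hold when $np\ge C_0\log n$.*

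**(a)** *If $p\ge(2+\varepsilon)q$, then for every admissible $P$, spectral bisection succeeds on $G(P)$ with high probability.*

**(b)** *If $q<p\le(2-\varepsilon)q$ and $p\le 1/C_0$, then for some admissible $P$ it fails with high probability. Lowering crossing probabilities at a single vertex suffices.*

In both theorems, the perturbation is chosen before the graph is drawn. The adversary of Feige and Kilian [7] may inspect the graph first. For internal edges inserted in this way, [4, Theorem 2] gives success when $np$ is at least of order $\sqrt n$ and $p/q$ is large. We determine the critical degree for every fixed ratio $p/q$.

**Theorem 1.5.** *Fix $0<\varepsilon<1$ and the ratio $p/q\in(1,\infty)$. Let $G_0$ be drawn from the stochastic block model, and put*
$$d=\frac{n(p+q)}2,\qquad \rho=\frac{p+q}{p-q},\qquad \Lambda=\sqrt{2\log\rho\,\log n}.$$

**(a)** *If $\log d\ge(1+\varepsilon)\Lambda$, then with high probability spectral bisection succeeds on $G_0\cup H$ simultaneously for all sets $H$ of internal pairs.*

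**(b)** *If (1) holds and $\log d\le(1-\varepsilon)\Lambda$, then with high probability it fails on $G_0\cup H$ for some set $H$ of internal pairs.*

Our starting point is the method of Hillar, Lin, and Wibisono [9]. They bound the $\infty$-norm of the inverse of a symmetric, diagonally dominant positive matrix independently of its largest entry. To do so, they move each edge weight to an endpoint with the Sherman–Morrison formula, and then compute the limits of the resulting *corner matrices* as the weights tend to infinity. We keep all the added edges inside the matrix being inverted, where a bound of this kind makes their number irrelevant. The limits also suggest the worst insertions, which we build from cliques to prove Theorem 1.5(b). An analogous robustness problem for ranking was recently solved by Yang and Ma [13], using level sets.

Section 2 records two consequences of Theorem 1.1, whose proof has three steps. Section 3 carries out the corner reduction. Section 4 turns the eigenvalue equation into a diagonally dominant system. Section 5 controls its one difficult term by the leave-one-out method of [2, 6]. These steps are assembled in Section 6. Theorems 1.4 and 1.5 are proved in Sections 7 and 8, and Section 9 lists some remaining questions.

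Throughout, $|\cdot|_r$ is the $r$-norm of a vector and $\|\cdot\|_r$ is the induced matrix norm. We write $L_F$ for the Laplacian of a graph $F$. The vector $x$ equals $\pm1$ on $V_\pm$, the matrix $X$ is $\operatorname{diag}(x)$, and $\Pi$ is the orthogonal projection onto $U=\{\mathbf 1,x\}^\perp$. We set
$$d=m(p+q),\qquad \gamma=m(p-q),\qquad \kappa=m(\sqrt p-\sqrt q)^2 .$$

## 2 Applications

In [4], *strong consistency* means success with probability at least $1-1/n$. The first corollary answers their question in those terms.

**Corollary 2.1.** *Suppose that $n(p-q)\ge6\sqrt{np\log n}$ and $n$ is sufficiently large. If $P_{ij}\in[p,1]$ on internal pairs and $P_{ij}=q$ on crossing pairs, then spectral bisection is strongly consistent on $G(P)$.*

*Proof.* We have $\kappa\ge n(p-q)^2/(8p)\ge4\log n$. Apply Theorem 1.1 with $\varepsilon=3$. ∎

The added edges need not be independent of one another. They may come from a geometric graph, a preferential attachment process, or a hierarchy of subcommunities of arbitrary sizes.

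**Corollary 2.2.** *Let $G_0$ be a stochastic block model satisfying (1), and let $H$ be any random set of internal pairs independent of $G_0$. Then spectral bisection succeeds on $G_0\cup H$ with high probability.*

*Proof.* Condition on $H$, and apply Theorem 1.1 with $P_{ij}=1$ on $H$. ∎

## 3 Reduction to Corner Matrices

Let $D$ be a diagonal matrix with positive diagonal. Given weights $t_{ij}\ge0$, put
$$L(t)=\sum_{i<j}t_{ij}(e_i-e_j)(e_i-e_j)^\top .$$
For a graph $F$ on the $n$ vertices, define
$$N_F=\sum_S\frac{\mathbf 1_S\mathbf 1_S^\top}{\mathbf 1_S^\top D\,\mathbf 1_S},$$
where $S$ runs over the connected components of $F$. The next proposition adapts [9, Sections 3 and 4] from signless Laplacians to ordinary ones.

**Proposition 3.1.** *The matrix $(D+L(t))^{-1}$ is a convex combination of the matrices $N_F$.*

*Proof.* For a positive definite matrix $M$, a vector $a$, and $s\ge0$,
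$$(M+saa^\top)^{-1}=M^{-1}-\frac{s}{1+s\,a^\top M^{-1}a}\,M^{-1}aa^\top M^{-1}.$$
The scalar coefficient increases with $s$. Hence for $0\le s\le T$, this inverse is a convex combination of its values at $0$ and $T$. Take $T\ge\max t_{ij}$ and treat one pair after another. This expresses $(D+L(t))^{-1}$ as a convex combination of the matrices $(D+TL_F)^{-1}$.

As $T\to\infty$, the matrix $(I+TD^{-1/2}L_FD^{-1/2})^{-1}$ tends to the orthogonal projection onto $D^{1/2}\ker L_F$. The vectors $D^{1/2}\mathbf 1_S$ form an orthogonal basis of this space, so $(D+TL_F)^{-1}\to N_F$. There are finitely many graphs $F$, so we may pass to a sequence of values of $T$ along which the coefficients converge. ∎

**Corollary 3.2.** *Suppose that $(D+L(t))y=f$.*

**(a)** *For every $i$, we have $\min_j f_j/D_{jj}\le y_i\le\max_j f_j/D_{jj}$.*

**(b)** *If $D=\gamma I$, then $\gamma|y|_r\le|f|_r$ for all $r\ge1$.*

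*Proof.* On a component $S$, the vector $N_Ff$ equals $\sum_{j\in S}f_j\big/\sum_{j\in S}D_{jj}$. This is a weighted average of the ratios $f_j/D_{jj}$, which gives (a) for $N_Ff$. Jensen's inequality gives (b) for $N_Ff$. Both statements pass to convex combinations. ∎

These inequalities are also classical consequences of the maximum principle; compare Varah's bound [12] and the matrix-forest theorem [5]. What matters here is that they do not involve $t$.

## 4 Spectral Gap and Diagonal Dominance

We treat Theorems 1.1 and 1.4(a) together. Call their hypotheses *Case I* and *Case II*, respectively, and set
$$g=\gamma\quad\text{in Case I},\qquad g=m(p-2q)\quad\text{in Case II}.$$
The letter $C$ denotes constants that depend only on $\varepsilon$, and in particular not on $C_0$. We always take $n$ sufficiently large.

In Case I, $d\ge\kappa\ge\log n$ and $\gamma^2\ge\kappa d$. In Case II, $d\le Cg$, and we take $C_0$ large. In both cases,
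$$g\ge\sqrt{d\log n}\ge\log n,\qquad\text{so that}\quad \sqrt d=o(g).\tag{2}$$

We may assume that the internal probabilities equal $1$ on a fixed set $H$ and $p$ elsewhere. Indeed, if $p<1$, place each internal pair in $H$ independently with probability $(P_{ij}-p)/(1-p)$, and condition on $H$. All our estimates will be uniform in $H$.

Let $Q$ agree with $P$ on crossing pairs and vanish elsewhere. Put $E=A-\mathbb EA$ and $\Delta=\operatorname{diag}(E\mathbf 1)$, with diagonal entries $\Delta_i$. The matrix $E$ vanishes on $H$, and
$$L=\bar L+\Delta-E,\qquad \bar L=(1-p)L_H+mp\,\Pi+\operatorname{diag}(Q\mathbf 1)-Q .$$
The matrix $\operatorname{diag}(Q\mathbf 1)-Q$ is positive semidefinite, and in Case I it acts on $U$ as multiplication by $mq$. In both cases, therefore,
$$\bar L\succeq nq+g\ \text{ on }U,\qquad mp+(Q\mathbf 1)_i\ge nq+g\ \text{ for all }i.\tag{3}$$
Here an inequality "on $U$" refers to the quadratic form restricted to $U$.

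**Lemma 4.1.** *There is $\delta=\delta(\varepsilon)\in(0,\frac16]$ such that, with probability at least $1-2n^{-\varepsilon/2}-O(n^{-2})$,*
$$\|E\|_2\le C\sqrt d,\qquad |E\mathbf 1|_\infty+|Ex|_\infty\le C\sqrt{d\log n},\tag{4}$$
$$\Delta_i\ge-(1-3\delta)g,\qquad x_i(Ex)_i\ge-(1-3\delta)g\qquad\text{for all }i.\tag{5}$$

*Proof.* Lei and Rinaldo [10, Theorem 5.2] show that if a graph has independent edges with probabilities at most $d'/n$, where $d'\ge\log n$, then its centered adjacency matrix has norm $O(\sqrt{d'})$ with probability at least $1-n^{-2}$. Apply this to the edges outside $H$, with $d'=2d$. The second bound in (4) follows from Bernstein's inequality, since each coordinate has variance at most $d$. Thus (4) holds with probability $1-O(n^{-2})$ whenever $d\ge\log n$.

In Case II, (4) implies (5) with $\delta=1/6$ once $C_0$ is large.

For Case I, let $\phi(s)=e^s-1-s$. A Bernoulli variable $\xi$ with mean $\pi$ satisfies
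$$\log\mathbb E\,e^{s(\xi-\pi)}\le\pi\phi(s).\tag{6}$$
Let $Z$ be $-\Delta_i$ or $-x_i(Ex)_i$. For $\theta\ge0$ we have $0\le\phi(-\theta)\le\phi(\theta)$, so for either choice $\log\mathbb Ee^{\theta Z}\le mp\,\phi(-\theta)+mq\,\phi(\theta)$. Writing $s=e^{-\theta}$, we get
$$\mathbb P\big(Z\ge(1-3\delta)\gamma\big)\le\exp\big(3\delta\theta\gamma-m(1-s)(p-q/s)\big).$$
Put $r=\sqrt{q/p}$, so that $\kappa=mp(1-r)^2$. Choose $\tau=\varepsilon/(4+4\varepsilon)$ and $s=\max(r,\tau)$. Then
$$m(1-s)(p-q/s)\ge mp(1-s)(1-r)\ge(1-\tau)\kappa .$$
Also $\theta\le(1-s)/s\le(1-r)/\tau$ and $\gamma\le2mp(1-r)$, so $\theta\gamma\le2\kappa/\tau$. With $\delta=\tau^2/6$, the probability is at most $e^{-(1-2\tau)\kappa}\le n^{-1-\varepsilon/2}$. Sum over the $2n$ choices of $Z$. ∎

**Lemma 4.2.** *Assume (4) and (5). Then $\lambda\le nq+C\sqrt d$. The Fiedler vector is unique up to scale and can be written as $u=x+w$ with $w\in U$, where*
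$$|w|_2\le C\sqrt{nd}/g\ \text{ in Case I},\qquad |w|_2\le C\sqrt n\ \text{ in Case II}.\tag{7}$$
*Moreover, for a diagonal matrix $D$ with all $D_{ii}\ge\delta g$,*
$$\big(D+(1-p)L_H\big)u=mp\,x+Qu+Ex+Ew.\tag{8}$$

*Proof.* Since $|\Delta x|_2=|E\mathbf 1|_2$, we have $|(\Delta-E)x|_2\le C\sqrt{nd}$. Also $x^\top\bar Lx\le n^2q$. Hence $\lambda\le x^\top Lx/n\le nq+C\sqrt d$. By (2)–(5),
$$L\succeq nq+3\delta g-C\sqrt d\ge\lambda+\delta g\quad\text{on }U.\tag{9}$$
No Fiedler vector lies in $U$, which has codimension one in $\mathbf 1^\perp$. This gives uniqueness and the normalization.

Projecting the eigenvalue equation yields $\Pi(L-\lambda)w=-\Pi Lx$, so $|w|_2\le|\Pi Lx|_2/(\delta g)$. In Case I, $\Pi\bar Lx=0$. In Case II, $|\bar Lx|_2\le nq\sqrt n\le Cg\sqrt n$. This proves (7).

Finally, $\Pi u=u-x$. Thus $Lu=\lambda u$ rearranges to (8) with $D_{ii}=mp+(Q\mathbf 1)_i+\Delta_i-\lambda$. By (3) and (5), this is at least $3\delta g-C\sqrt d\ge\delta g$. ∎

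## 5 Analysis of $|Ew|_\infty$

The difficult term in (8) is $Ew$, because $w$ depends on $E$. We compare $w$ with vectors that are independent of one row of $E$.

**Proposition 5.1.** *For each $\eta>0$ there is $K=K(\varepsilon,\eta)$ with the following property. Outside an event of probability $O(n^{-2})$, the bounds (4) and (5) imply*
$$|Ew|_\infty\le\eta g+K\sqrt{p\log n}\,|w|_2 .$$

*Proof.* Let $E^{(i)}$ be $E$ with row and column $i$ replaced by zero, and set
$$L^{(i)}=\bar L+\operatorname{diag}(E^{(i)}\mathbf 1)-E^{(i)}.$$
For $t\in\{0,\frac1n,\frac2n,\dots,n\}$, let $z=z(i,t)\in U$ solve
$$\Pi(L^{(i)}-t)(x+z)=0,$$
with $z=0$ if there is not exactly one solution. This vector is independent of row $i$ of $E$.

Fix $T\ge1$. By Lemma 5.2 below and a union bound, with probability $1-O(n^{-2})$ we have, for all $i$ and $t$,
$$|(Ez)_i|\le\frac{5\log n}{T}|z|_\infty+3e^T\sqrt{p\log n}\,|z|_2 .\tag{10}$$
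Assume (4), (5), and (10), and write $Y=|Ew|_\infty$. The constants $C$ below do not depend on $T$.

In Case I, $mp\,x+Qu=\gamma x$. In Case II, $|mp\,x+Qu|_\infty\le mp+q\sqrt n\,|u|_2\le Cg$. Applying Corollary 3.2(a) to (8) therefore gives
$$|u|_\infty\le C(1+Y/g).\tag{11}$$

Fix $i$. Since $0\le\lambda\le n$, we can choose $t$ with $0\le\lambda-t\le1/n$. The entries of $E^{(i)}\mathbf 1$ are at least $-(1-3\delta)g-1$, and $\|E^{(i)}\|_2\le\|E\|_2$. As in (9), it follows that $L^{(i)}-t\succeq\delta g$ on $U$. Hence $z$ solves its defining equation, and
$$\Pi(L^{(i)}-t)(w-z)=\Pi\big[(L^{(i)}-L)u+(\lambda-t)u\big].$$
The $i$th entry of $(L-L^{(i)})u$ is $\Delta_iu_i-(Eu)_i$. For $j\ne i$, its $j$th entry is $E_{ij}(u_j-u_i)$. Each row of $E$ has Euclidean norm at most $C\sqrt d$, so (2), (4), and (11) bound the Euclidean norm of the bracket by $C(g+Y)$. Consequently,
$$|w-z|_2\le C(1+Y/g),\qquad |z|_\infty\le C(1+Y/g).$$

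Now use $|(Ew)_i|\le|(Ez)_i|+\|E\|_2|w-z|_2$ and (10), and maximize over $i$:
$$Y\le C\Big(\frac{\log n}T+e^T\sqrt{p\log n}+\sqrt d\Big)\Big(1+\frac Yg\Big)+3e^T\sqrt{p\log n}\,|w|_2 .$$
By (2), the first parenthesis is at most $2g/T$ for large $n$. Choose $T$ so that $2C/T\le\frac12\min(1,\eta)$, and move the term containing $Y$ to the left. The result follows with $K=6e^T$. ∎

The proof used the following Bennett-type inequality, which plays the role of the row concentration estimate in [2].

**Lemma 5.2.** *Let $T\ge1$, and let $z$ be independent of row $i$ of $E$. Then (10) holds with probability at least $1-2n^{-5}$.*

*Proof.* Condition on $z$, which we may assume is nonzero, and set
$$\theta=\min\Big\{\frac T{|z|_\infty},\ \frac{\sqrt{(\log n)/p}}{|z|_2}\Big\}.$$
The nonconstant entries of $A$ have means at most $p$, and $\phi(s)\le s^2e^T/2$ for $|s|\le T$. By (6) and Markov's inequality, each of $\pm(Ez)_i$ exceeds
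$$\frac{5\log n}\theta+\frac{\theta p\,e^T|z|_2^2}2$$
with probability at most $n^{-5}$. This quantity is at most $\frac{5\log n}T|z|_\infty+(5+e^T/2)\sqrt{p\log n}\,|z|_2$, and $5+e^T/2\le3e^T$. ∎

## 6 Proof of Theorem 1.1

We work in Case I, on the events of Lemma 4.1 and of Proposition 5.1 with $\eta=\delta$. Their intersection has the probability claimed in the theorem. By (2), (7), and $np\le2d$,
$$\sqrt{p\log n}\,|w|_2\le\frac{Cd\sqrt{\log n}}\gamma\le C\sqrt d=o(\gamma).$$
Hence $|Ew|_\infty\le2\delta\gamma$.

Since $H$ contains only internal pairs, $X$ commutes with $L_H$. Multiplying (8) by $X$ gives
$$\big(D+(1-p)L_H\big)Xu=\gamma\mathbf 1+XEx+XEw .$$
By (5), every entry on the right is at least $3\delta\gamma-2\delta\gamma>0$. Corollary 3.2(a) shows that $x_iu_i>0$ for all $i$. ∎

## 7 Extension to Deleted Edges

When the crossing probabilities vary, $x$ need not be an eigenvector of $\bar L$. Its signs nevertheless survive. For related results on noiseless block matrices, see [3].

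**Lemma 7.1.** *For admissible $P$, the least eigenvalue $\bar\lambda$ of $\bar L$ on $\mathbf 1^\perp$ is at most $nq$. It has an eigenvector $\bar u\in x+U$ with $X\bar u\ge0$.*

*Proof.* Consider $M=X(\bar L-nqI+q\mathbf 1\mathbf 1^\top)X$. Its off-diagonal entries are $q-P_{ij}$ on internal pairs and $P_{ij}-q$ on crossing pairs, so none is positive. By the Perron–Frobenius theorem, its least eigenvalue $\mu$ has a nonnegative eigenvector $v$.

We have $Mx=0$ and $\mathbf 1^\top M\mathbf 1\le0$, so $\mu\le0$. If $\mu<0$, then $v\perp x$. If $\mu=0$, then $\mathbf 1$ minimizes the Rayleigh quotient, and we take $v=\mathbf 1$. In either case we can scale $v$ to have sum $m$ on each community. Then $\bar u=Xv$ and $\bar\lambda=\mu+nq$ have the stated properties. ∎

**Proof of Theorem 1.4(a).** We work in Case II, on the events of Lemma 4.1 and of Proposition 5.1 with $\eta=1/2$. By (3), $|\bar u-x|_2\le|\bar Lx|_2/g\le C\sqrt n$. Weyl's inequality gives
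$$|\lambda-\bar\lambda|\le\|\Delta-E\|_2\le C\sqrt{d\log n}.$$
The vector $u-\bar u$ lies in $U$, and
$$(L-\lambda)(u-\bar u)=-(\Delta-E+\bar\lambda-\lambda)\bar u .$$
It follows from (9) that $|u-\bar u|_2\le C\sqrt{nd\log n}/g$. Since $X\bar u$ is nonnegative and sums to $m$ on each community,
$$x_i(Qu)_i=-\sum_jQ_{ij}x_ju_j\ge-mq-q\sqrt n\,|u-\bar u|_2\ge-mq-C\sqrt{d\log n}.$$
Proposition 5.1 and (7) give $|Ew|_\infty\le g/2+C\sqrt{d\log n}$. After multiplication by $X$, every entry on the right of (8) is therefore at least
$$\gamma-g/2-C\sqrt{d\log n}.$$
This is positive for large $C_0$, because $\gamma\ge g\ge d/C$. Corollary 3.2(a) gives $Xu>0$. ∎

For the converse, we make one vertex have degree below $nq$, so that the Fiedler vector concentrates there.

**Proof of Theorem 1.4(b).** Fix a vertex $o\in V_+$ and a set $S\subset V_-$ of size $\lfloor m/\sqrt d\rfloor$. Draw $G_0$ from the stochastic block model, and delete all edges between $o$ and $V_-\setminus S$. The resulting graph is $G(P)$ for an admissible $P$. Let $A$ and $L$ refer to this graph, and let $A_0$, $L_0$, and $E$ refer to $G_0$.

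Let $N$ be the set of neighbors of $o$ in $S$. Since $d/3\le mq\le d/2$, with high probability (4) holds and $\sqrt d/4\le|N|\le\sqrt d$. The new degree of $o$ is then $k=mp+O(\sqrt{d\log n})$.

On $\mathbf 1^\perp$ we have $L_0\succeq nq-C\sqrt{d\log n}$. The deleted edges form a star, whose Laplacian has at most one eigenvalue greater than $1$. Hence the second least eigenvalue $\lambda'$ of $L$ on $\mathbf 1^\perp$ satisfies
$$\lambda'-k\ge m(2q-p)-C\sqrt{d\log n}\ge\varepsilon d/4$$
when $C_0$ is large.

Put $y=e_o-\mathbf 1/n$. Then $(L-k)y=-Ae_o+(k/n)\mathbf 1$ has norm at most $\sqrt k$. The component of $y$ along eigenvalues at least $\lambda'$ thus has norm at most $C/\sqrt d$. Since $|y|_2^2=1-1/n$, the eigenvalue $\lambda$ is simple on $\mathbf 1^\perp$, with an eigenvector
$$u=e_o+h,\qquad |h|_2\le C/\sqrt d .$$
In particular, $u_o>0$. The Rayleigh quotient of $y$ gives $\lambda\le k+1$. For large $C_0$, this is less than the degree $d_j\ge d-C\sqrt{d\log n}$ of every $j\in N$.

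Summing the eigenvalue equation over $N$ gives
$$\sum_{j\in N}(d_j-\lambda)u_j=|N|+\langle A\mathbf 1_N,h\rangle .$$
We have $|A\mathbf 1_N|_2\le|A_0\mathbf 1_N|_2\le C\sqrt{d|N|}+p\sqrt n\,|N|$. The inner product is therefore at most $C\sqrt{|N|}+C\sqrt p\,|N|$ in absolute value. This is less than $|N|$ when $C_0$ and $n$ are large. Hence $u_j>0$ for some $j\in N\subset V_-$, and spectral bisection fails. ∎

## 8 Extension to Adaptive Insertions

In this section, $A$, $E$, $\Delta$, $L_0$, and the degrees $d_i$ refer to $G_0$, while $L$, $\lambda$, and $u$ refer to $G_0\cup H$. Constants may also depend on $\rho=d/\gamma$. Since $\kappa\ge d/(2\rho^2)$, condition (1) holds in both parts of Theorem 1.5. We may therefore assume (4) and (5) for $G_0$, with $g=\gamma$. In particular, $|d_i-d|\le C\sqrt{d\log n}$ for all $i$.

**Lemma 8.1.** *For every set $H$ of internal pairs, the Fiedler vector is unique up to scale and has the form $u=x+w$ with $w\in U$. Put $f=(L_0-\lambda)x$. Then*
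$$(L-\lambda)w=-f,\qquad |w|_2\le C\sqrt{n/d},\qquad|\lambda-nq|\le C_1\sqrt d,\qquad|f|_\infty\le C\sqrt{d\log n},$$
*with constants independent of $H$.*

*Proof.* We have $L\succeq L_0$ and $Lx=L_0x$. Thus the proofs of (9) and (7) apply to $L$, giving uniqueness and the first two displayed statements. Next,
$$f=(nq-\lambda)x+(\Delta-E)x,\qquad \langle f,u\rangle=\langle x,(L-\lambda)u\rangle=0 .$$
Hence $n|nq-\lambda|\le|(\Delta-E)x|_2|u|_2\le Cn\sqrt d$. The bound on $f$ now follows from (4). ∎

We pass from this Euclidean bound to an entrywise one by doubling the exponent, as in Moser iteration.

**Proof of Theorem 1.5(a).** We may take $H$ disjoint from $G_0$. Write $[y]_r=n^{-1/r}|y|_r$. The equation for $w$ is
$$(\gamma I+L_H)w=Aw-f-\operatorname{diag}(d_i-\lambda-\gamma)\,w .$$
Since $d=nq+\gamma$, Lemma 8.1 and Corollary 3.2(b) give
$$\gamma[w]_r\le[Aw]_r+C\sqrt{d\log n}\,\big(1+[w]_r\big).\tag{12}$$

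Let $r\ge2$, put $h_i=|w_i|^{r/2}$, and let $d_*=\max(d,d_1,\dots,d_n)=(1+o(1))d$. Hölder's inequality gives $|(Aw)_i|^{r/2}\le d_*^{\,r/2-1}(Ah)_i$. Splitting $A=E+\mathbb EA$ gives $[Ah]_2\le C\sqrt d\,[h]_2+2d\,[h]_1$. We combine these bounds and raise to the power $2/r\le1$ to obtain
$$[Aw]_r\le d_*\Big((C/\sqrt d)^{2/r}[w]_r+2[w]_{r/2}\Big).\tag{13}$$

Set $R=\log d/((1+\varepsilon)\log\rho)$, which tends to infinity. For $2\le r\le R$,
$$d_*(C/\sqrt d)^{2/r}\le d_*(C/\sqrt d)^{2/R}=(1+o(1))\rho^{-\varepsilon}\gamma .$$
As $\rho^{-\varepsilon}<1$, inequalities (12) and (13) yield
$$[w]_r\le C\Big([w]_{r/2}+\sqrt{(\log n)/d}\Big).$$
Start from $r=R$, and halve the exponent until it is at most $2$. This takes at most $\log_2R$ steps, and $[w]_s\le[w]_2\le C/\sqrt d$ for $1\le s\le2$. Therefore
$$|w|_\infty\le n^{1/R}[w]_R\le n^{1/R}R^C\sqrt{(\log n)/d}.$$
The hypothesis on $d$ gives $n^{1/R}\le d^{1/(2+2\varepsilon)}$ and $R^C\sqrt{\log n}=d^{o(1)}$. Thus $|w|_\infty\to0$ uniformly in $H$, and $u$ has the signs of $x$. ∎

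The limits $N_F$ of Section 3 force a vector to be constant on each component of $F$. Large cliques have nearly the same effect. We arrange them in layers so that a fluctuation of size $d^{-1/2}$ is multiplied by almost $\rho$ at each layer.

**Proof of Theorem 1.5(b).** Here $\log n\le d=n^{o(1)}$, and all degrees in $G_0$ are at most $Cd$.

*Step 1: construction of $H$.* Let $c_i$ be the number of crossing edges at $i$, so that $f_i=x_i(2c_i-\lambda)$. Call $i$ *good* if
$$x_i(2c_i-nq)\ge(C_1+2)\sqrt d\qquad\text{and}\qquad d_i\le d+d^{3/4}.$$
By Lemma 8.1, a good vertex has $f_i\ge2\sqrt d$, whatever $H$ is.

Within one community, the $c_i$ are independent binomial variables with mean $mq$ and variance of order $d$. By the central limit theorem, the first condition has probability bounded away from zero. The second is violated by at most $|E\mathbf 1|_2^2/d^{3/2}=o(n)$ vertices. With high probability, then, a fixed positive fraction of each community is good.

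Put $\sigma=\rho^{1-\varepsilon}$, $\alpha=1/(8\sqrt d)$, and $\omega=\lceil d\log n\rceil$. Let $k$ be the least integer with $\alpha\sigma^{k+1}\ge3$. Then
$$(k+3)\log\omega=\Big(\frac12+o(1)\Big)\frac{\log d\,\log\omega}{(1-\varepsilon)\log\rho}\le(1-\varepsilon+o(1))\log n .\tag{14}$$

We choose disjoint layers $B_0,\dots,B_k$ such that $B_j$ has $\omega^{j+3}$ vertices in each community. The layer $B_0$ consists of good vertices. For $j<k$, the layer $B_{j+1}$ contains all unused $G_0$-neighbors of $B_j$ and is filled to its size with unused good vertices. The neighbors occupy a fraction at most $C/\log n$ of either half of $B_{j+1}$. By (14), the union $B=B_0\cup\dots\cup B_k$ has at most $n^{1-\varepsilon/2}$ vertices, so there are enough good ones.

Let $B_{k+1}$ be the complement of $B$. Every edge of $G_0$ joins equal or consecutive layers. Call the sets $B_j\cap V_\pm$, for $0\le j\le k+1$, the *classes*, and let $H$ consist of all pairs lying within a class.

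Write $y_S$ for the mean of a vector $y$ on a class $S$. For every class $S\subset B$, the construction gives
$$f_S\ge\sqrt d,\qquad \frac1{|S|}\sum_{i\in S}d_i\le(1+o(1))d.\tag{15}$$
We also have $L=L_H+L'$, where $L'$ is the Laplacian of the edges of $G_0$ between different classes. These matrices satisfy
$$(L_Hy)_i=|S|(y_i-y_S)\ \text{ for }i\in S,\qquad\|L'-\lambda\|_\infty\le Cd .$$

*Step 2: the values outside $B$.* Let $S$ be a class in $B_{k+1}$, so $|S|\ge n/3$. For $i\in S$, the eigenvalue equation gives $|S|\,|w_i-w_S|\le Cd|u|_2\le Cd\sqrt n$. Since $w$ sums to zero on each community, we also have $|S|\,|w_S|\le\sqrt{|B|}\,|w|_2$. Hence
$$|w_i|\le n^{-\varepsilon/5}<\alpha\qquad\text{for }i\notin B.\tag{16}$$

*Step 3: a subsolution.* Let $\varphi$ equal $\alpha\sigma^{k+1-j}$ on $B_j$, and put
$$\psi=\varphi-2\alpha\mathbf 1,\qquad h=(L'-\lambda)\psi-f .$$
Then $|\psi|_\infty\le C$ and $|h|_\infty\le Cd$. For $i\in B$ we have $(L'\varphi)_i\le d_i(1-1/\sigma)\varphi_i$. On the other hand, $\lambda=(1+o(1))d(1-1/\rho)$ and $\sigma<\rho$. By (15), the vector $(L'-\lambda)\varphi$ has nonpositive mean on every class $S\subset B$. Since $\lambda\le d$,
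$$h_S\le2\alpha\lambda-\sqrt d\le-\tfrac34\sqrt d .$$

Define $\chi_i=(h_S-h_i)/|S|$ for $i\in S\subset B$, and $\chi_i=0$ for $i\notin B$. Each class has at least $d^3$ vertices, so $|\chi|_\infty\le C/d^2$. We have $L_H\psi=0$, and $(L_H\chi)_i=h_S-h_i$ for $i\in S\subset B$. For such $i$,
$$\big((L-\lambda)(\psi+\chi)-f\big)_i=h_S+\big((L'-\lambda)\chi\big)_i<0.\tag{17}$$

*Step 4: comparison.* Put $y=-w-\psi-\chi$. Outside $B$ we have $\psi=-\alpha$, so (16) gives $y>0$ there. By (17), $(L-\lambda)y>0$ on $B$.

Suppose that the negative part $\zeta=\max(-y,0)$ is nonzero. It is supported in $B$, and the off-diagonal entries of $L$ are nonpositive, so
$$0<\zeta^\top(L-\lambda)y\le-\zeta^\top(L-\lambda)\zeta .$$
But $L\succeq L_0$, and (4) and (5) give
$$\frac{\zeta^\top L\zeta}{|\zeta|_2^2}\ge\min_id_i-\|E\|_2-p|B|\ge nq+3\delta\gamma-C\sqrt d>\lambda .$$
This contradiction shows that $y\ge0$. On $B_0$ it follows that $w\le-\psi-\chi\le-3+o(1)$. Thus $u=x+w$ is negative throughout $B_0$, which meets both communities, and spectral bisection fails. ∎

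## 9 Open Problems

Theorem 1.4 identifies the critical ratio for deletions, but it does not give the best constant at logarithmic degree.

**Problem 9.1.** Determine the pairs $(a,b)$ for which spectral bisection succeeds with high probability for every admissible $P$, when $p=a\log n/n$ and $q=b\log n/n$.

The corner reduction does not depend on the number of communities. Lemma 4.1 does: with three or more communities, fluctuations of the degrees can exceed the spectral gap even when exact recovery is possible.

**Problem 9.2.** Find the exact recovery threshold of unnormalized spectral clustering with three or more communities, and decide whether raising internal probabilities can change it.
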